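\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mo}[1]{\langle #1\rangle}

\title{Sharp noise regularity for quasilinear stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local existence and uniqueness for quasilinear parabolic stochastic equations whose noise takes values in $X_\gamma=(X,D(A(u)))_{\gamma,2}$. The theorem of Kuehn and Neam\c{t}u requires constant domains and noise of order $2\beta\ge1$, where $D(A(u)^\beta)$ is the state space. Under their structural conditions on $A$, but allowing the domain to depend on the solution, we show that the exact range is $\gamma\ge1/2$. Below it, uniqueness can fail for additive noise. If $A$ has a Lipschitz derivative on $D(A(u)^\alpha)$, we go beyond the maximal regularity threshold $1/2$. For constant domains the exact range of positive exponents is then $\gamma\ge\alpha/2$, $\gamma>\beta-1/2$. The proofs are pathwise and use a Young integral in time to define the drift.
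\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{spde}
\mathrm du+A(u)u\dd t=F(t,u)\dd t+\sigma(t,u)\dd W,\qquad u(0)=u_0,
\end{equation}
in a Banach space $X$. Typical instances are cross-diffusion systems, such as the Shigesada--Kawasaki--Teramoto (SKT) model, and parabolic equations in non-divergence form. We work under hypotheses from the deterministic theory of Yagi \cite{Ya}, which are listed in Section~\ref{sec:main}. The operators $A(u)$ are sectorial for $u$ in an open subset of $Z=D(A(u)^\beta)$, and
\[
\|A(u)^\nu(A(u)^{-1}-A(v)^{-1})\|\lesssim\|A(u)^\alpha(u-v)\|,\qquad \beta+\nu>1+\alpha .
\]
The domain of $A(u)$ is constant if $\nu=1$ and may vary if $\nu<1$. We ask for which $\gamma>0$ equation \eqref{spde} has a unique local solution whenever the noise takes values in $X_\gamma=(X,D(A(u)))_{\gamma,2}$.

Several approaches give sufficient conditions. Kuehn and Neam\c{t}u \cite{KN} construct pathwise mild solutions in the sense of Pronk and Veraar \cite{PV}; see also \cite{DHN}. They assume that $X$ is a Hilbert space, that $\nu=1$ and $\beta\ge1/2$, and that the noise takes values in $D(A(u)^{2\beta})$. They mention variable domains as a possible extension. Hornung \cite{Ho} and Agresti and Veraar \cite{AV} reach the exponent $1/2$ for operators with constant domain and stochastic maximal regularity. The theory in \cite{AV} also admits critical nonlinearities and noise of leading order, which we do not treat. For rougher noise it has to be applied in a space of negative order on which all $A(u)$ act. Such spaces are available for operators in divergence form, but Yagi's hypotheses do not provide them. Hocquet and Neam\c{t}u \cite{HN} treat constant domains and finite-dimensional rough paths. Singular equations, which require renormalisation, are studied in \cite{GH,OW}.

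Our main result, Theorem~\ref{main}, gives a unique maximal solution in two cases. Theorem~\ref{sharp} supplies the counterexamples.
\begin{itemize}
\item[(a)] Under Yagi's hypotheses $\gamma=1/2$ is sufficient, and no smaller exponent is. This holds for all admissible $\alpha,\beta,\nu$. For constant domains in a Hilbert space, sufficiency is essentially contained in \cite{AV,Ho}.
\item[(b)] If in addition $A(u)^{-1}$ satisfies a condition of $C^{1,1}$ type, it is sufficient that
\begin{equation}\label{range}
\gamma\ge\frac{1+\alpha-\nu}{2},\qquad \gamma>\beta-\frac12,\qquad\gamma>1-\nu .
\end{equation}
This range always contains exponents below $1/2$. The first two inequalities are necessary. Hence \eqref{range} is exact, endpoints included, if $\nu=1$ or $\alpha+\nu>1$.
\end{itemize}
We leave open whether the third inequality in \eqref{range} is needed when $\nu<1$ and $\alpha+\nu\le1$.

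For $\gamma<1/2$ the solution need not belong to $D(A(u))$, so the drift has to be given a meaning. We subtract the forcing and multiply by $A(u)^{-1}$, which leads to
\begin{equation}\label{idea}
\int_0^tA(u)^{-1}\dd y+\int_0^tu\dd r=0,\qquad y=u-u_0-\int_0^\cdot F\dd r-\int_0^\cdot\sigma\dd W .
\end{equation}
The process $y$ has $\gamma+1/2$ derivatives in time, and this allows us to read the first term as a Young integral. To estimate solutions of \eqref{idea} we freeze the operator at the current time, as Acquistapace and Terreni do \cite{AT}, and integrate by parts, as in \cite{KN,PV}. We find that $u$ is a locally Lipschitz function of the driving path. Multiplicative noise is then handled by a truncation of the kind used in \cite{AV,Ho}.

Section~\ref{sec:app} contains applications and Section~\ref{sec:ex} the counterexamples. Appendix~\ref{app} shows that in the setting of \cite{KN} our solutions are the pathwise mild ones.

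\section{Preliminaries}

We fix a stochastic basis satisfying the usual conditions and a cylindrical Brownian motion $W$ on a separable Hilbert space $H$. The Banach space $(X,\|\cdot\|)$ is separable and has martingale type $2$, that is, $\E\|\sum d_j\|^2\le C\sum\E\|d_j\|^2$ for all martingale difference sequences. Such spaces are reflexive \cite{Pi}. They include Hilbert spaces and $L^p$ for $2\le p<\infty$. We write $\cR(H,E)$ for the $\gamma$-radonifying operators from $H$ to $E$. If $E$ is a Hilbert space, these are the Hilbert--Schmidt operators.

A closed, densely defined operator $A$ is called \emph{sectorial} if $\|(\lambda-A)^{-1}\|\le N/(1+|\lambda|)$ for $\lambda=0$ and for $|\arg\lambda|\ge\varphi$, where $\varphi<\pi/2$. Put
\[
|x|_r=\inf\{\|x-z\|+r\|Az\|:z\in D(A)\},\qquad \|x\|_{X_\mu}^2=\int_0^\infty r^{-2\mu}|x|_r^2\,\frac{\mathrm dr}r\quad(0<\mu<1).
\]
Then $|x|_r$ is nondecreasing, $|x|_r/r$ is nonincreasing, and $|x|_r\le\|x\|\lesssim|x|_1$. We shall constantly use the standard estimates
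\begin{align}
\|(\e^{-rA}-1)x\|+\|A(\lambda-A)^{-1}x\|&\lesssim|x|_r\lesssim r^\mu\|A^\mu x\|&&(|\lambda|=1/r,\ 0\le\mu\le1),\label{k1}\\
\|A^\mu\e^{-rA}x\|&\lesssim r^{-\mu}\e^{-cr}|x|_r&&(1\le\mu\le4),\label{k2}
\end{align}
where $|\arg\lambda|\ge\varphi$. The constants, including $c>0$, depend only on $N,\varphi,\mu$.

Unless stated otherwise, paths $t\mapsto z_t$ are defined on $[0,T]$ with $T\le1$. We extend them to $t<0$ by $z_0$ and put $\Delta_rz_t=z_t-z_{t-r}$. For an interval $I\subset[0,T]$, let $z(I)$ be the increment and $\bar z_I$ the mean of $z$ over $I$. For $0<s<1$ and $\delta>0$ let
\[
[z]_{s,I}=|I|^{s-\frac12}\Big(\iint_{I\times I}\frac{\|z_t-z_{t'}\|^2}{|t-t'|^{1+2s}}\dd t\dd t'\Big)^{1/2},\qquad\mo z_{s,\delta}=\sup_{I\subset[0,T]}|I|^{-\delta}[z]_{s,I}.
\]
Both quantities are nondecreasing in $s$. Since $[z]_{s,I}$ dominates the mean oscillation on $I$, Campanato's theorem shows that $\mo z_{s,\delta}$ dominates the $C^\delta$-seminorm.

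A \emph{profile} is a measurable function $a(t,r)\in[0,\infty]$ of $t\le T$ and $r>0$ which vanishes for $t\le0$. For $2\le p<\infty$ we use the square function norm of Strichartz \cite{Str},
\[
G_sa(t)=\Big(\int_0^\infty a(t,r)^2\frac{\mathrm dr}{r^{1+2s}}\Big)^{1/2},\qquad\|a\|_{s,p}=\|G_sa\|_{L^p(0,T)} .
\]
For a path $z$, the symbols $G_sz$ and $\|z\|_{s,p}$ refer to the profile $\|\Delta_rz_t\|$. If $1/2<s<1$, Hardy's inequality shows that $\|z\|_{s,2}<\infty$ exactly when $z\in W^{s,2}(0,T)$. Clearly
\begin{equation}\label{loc1}
[z]_{s,I}\lesssim|I|^{s-\frac12}\|G_sz\|_{L^2(I)}\le|I|^{s-\frac1p}\|z\|_{s,p}.
\end{equation}
Let $I(t,r)=[\max\{t-r,0\},t]$. Since averaging is bounded on $L^{p/2}$, it follows that
\begin{equation}\label{loc2}
\big\||I(\cdot,r)|^\eps[z]_{s,I(\cdot,r)}\big\|_{L^p(0,T)}\lesssim\min\{r,T\}^{s+\eps}\|z\|_{s,p}\qquad(s>1/2,\ \eps>0).
\end{equation}

\begin{lemma}\label{hardy}
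Let $a$ be a profile and $2\le p<\infty$.
\begin{itemize}
\item[(i)] Let $\cH_{\mu,j}a(t,h)=\int_0^\infty\min\{(h/r)^\mu,(h/r)^j\}\,a(t,r)\frac{\mathrm dr}r$. If $0\le\mu<s<j$, then $G_s\cH_{\mu,j}a\lesssim G_sa$.
\item[(ii)] $\big\|\int_0^\infty\frac1r\int_{t-r}^ta(t',r)\dd t'\dd r\big\|_{L^{p/2}(0,T)}\lesssim\big\|\int_0^\infty a(t,r)\dd r\big\|_{L^{p/2}(0,T)}$.
\item[(iii)] If $a(t,r)$ is nondecreasing in $r$ and $\tilde a(t,h)=a(t-h,h)$, then $\|\tilde a\|_{s,p}\lesssim\|a\|_{s,p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Young's convolution inequality for the measure $\mathrm dr/r$. For (ii), test against $0\le\phi\in L^{(p/2)'}$ and bound $\frac1r\int_{t'}^{t'+r}\phi$ by the Hardy--Littlewood maximal function of $\phi$ at $t'$. In (iii), monotonicity gives $a(t',h)^2h^{-1-2s}\lesssim\int_h^\infty a(t',r)^2r^{-2-2s}\dd r$. Put $t'=t-h$, integrate in $h$, and apply (ii).
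\end{proof}

The next lemma is Young's integral in Sobolev form. Its construction by Haar expansions goes back to \cite{CKR}.

\begin{lemma}\label{young}
Let $1/2<s<1$ and let $E$ be a Banach space. Let $Q:I\to\cL(X,E)$ and $y:I\to X$ be continuous, with $[Q]_{1-s,I}$ and $[y]_{s,I}$ finite. Then the sums $\sum_J\bar Q_J\,y(J)$ over the dyadic partitions of $I$ converge to a limit $\int_IQ\dd y$, and
\[
\|y(I)\|\le C_s[y]_{s,I},\qquad\Big\|\int_IQ\dd y-\bar Q_I\,y(I)\Big\|_E\le C_s[Q]_{1-s,I}[y]_{s,I}.
\]
The integral is additive in $I$. If $y\in W^{1,1}$, it equals $\int_IQy'\dd t$.
\end{lemma}

\begin{proof}
Let $J$ range over all dyadic subintervals of $I$, with halves $J^\pm$, and put $o_z(J)=\|\bar z_{J^-}-\bar z_{J^+}\|$. The rectangles $J^-\times J^+$ do not overlap. Hence, for every $s\in(0,1)$,
\begin{equation}\label{haar}
\sum_J|J|^{1-2s}o_z(J)^2\le4|I|^{1-2s}[z]_{s,I}^2 .
\end{equation}
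Let $J_i$ and $J_i'$ be the first and last dyadic subintervals of $J$ of length $2^{-i}|J|$. Telescoping the means gives $\|y(J)\|\le\sum_{i\ge0}(o_y(J_i)+o_y(J_i'))$. Since $\sum_i2^{i(1/2-s)}<\infty$, Minkowski's inequality and \eqref{haar} yield
\[
\sum_J|J|^{1-2s}\|y(J)\|^2\lesssim|I|^{1-2s}[y]_{s,I}^2 .
\]
Halving $J$ changes the approximating sum by $\frac12(\bar Q_{J^-}-\bar Q_{J^+})(y(J^-)-y(J^+))$. Convergence and the estimates now follow from the Cauchy--Schwarz inequality and from \eqref{haar} for $Q$ with exponent $1-s$. The statement for $y\in W^{1,1}$ follows from the continuity of $Q$, and additivity follows by density of $C^1$ in $W^{s,2}$.
\end{proof}

At the endpoint $\gamma=1/2$ we need to control the variation of a path by its second differences.

\begin{lemma}\label{var}
Let $y\in C([0,T];X)$ and $\vartheta>0$. Suppose that for all intervals $I\subset[0,T]$
\[
\|y(I)\|^2+|I|\iint_{[t-2h,t]\subset I}\|\Delta_h^2y_t\|^2\,\frac{\mathrm dh\dd t}{h^3}\le|I|^{2\vartheta}.
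\]
Then $y\in W^{1,1}(0,T;X)$ and $\int_I\|y'\|\dd t\lesssim|I|^\vartheta$.
\end{lemma}

\begin{proof}
Suppose first that the concentric triple $3J$ of an interval $J$ lies in $[0,T]$. Choose $t_-$ and $t_+$ in the left and right thirds of $3J$. The derivatives of the dyadic piecewise linear interpolants of $y$ on $[t_-,t_+]$ form a martingale. Martingale type $2$ therefore gives
\[
\int_J\|y'\|^2\dd t\lesssim|J|^{2\vartheta-1}+\sum_L|L|^{-1}\|y(L^+)-y(L^-)\|^2,
\]
where $L$ ranges over the dyadic subintervals of $[t_-,t_+]$. If the right side is finite, the martingale converges in $L^2$, so that $y\in W^{1,2}(J;X)$.

We average over $(t_-,t_+)$. For each of the $2^i$ intervals $L=[t-2h,t]$ of generation $i$, the map $(t_-,t_+)\mapsto(t,h)$ is linear with determinant $2^{-i-1}$, and $h$ is comparable to $2^{-i}|J|$. So the average of the sum is at most a constant times $\iint_{[t-2h,t]\subset3J}\|\Delta_h^2y_t\|^2h^{-3}\dd h\dd t$. This proves $\int_J\|y'\|\lesssim|J|^\vartheta$. The interior of a general $I$ is a union of such intervals $J$, two of each length $2^{-i}|I|$ with $i\ge2$, and we sum over them.
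\end{proof}

We now define the space of driving paths. Fix a sectorial operator $A_*$ with interpolation spaces $X_\mu$, and let $0<\gamma\le1/2$ and $\gamma<\rho<1$. Put
\[
\Lambda=A_*^\rho,\qquad L_r=r^\rho\Lambda(1+r^\rho\Lambda)^{-1}.
\]
By the reiteration theorem, $\int_0^\infty r^{-1-2\gamma}\|L_rx\|^2\dd r$ is equivalent to $\|x\|_{X_\gamma}^2$. Let $\cN_T$ be the closure of the smooth paths $M:[0,T]\to D(\Lambda)$ with $M_0=0$ in the norm
\[
\|M\|_{\cN_T}=\sup_{t\le T}\|M_t\|+\big\|(t,r)\mapsto\|L_r\Delta_rM_t\|\big\|_{\gamma+\frac12,q},
\]
where $2\le q<\infty$. The function $t\mapsto\|M\|_{\cN_t}$ is continuous and nondecreasing, and it vanishes at $0$.

\begin{proposition}\label{stoch}
Let $g\in L^q(\Omega\times(0,T);\cR(H,X_\gamma))$ be progressively measurable. Then $M=\int_0^\cdot g\dd W$ belongs to $\cN_T$ almost surely, and
\[
\E\|M\|_{\cN_T}^q\le C\,\E\int_0^T\|g_t\|_{\cR(H,X_\gamma)}^q\dd t,
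\]
with $C$ independent of $T\le1$.
\end{proposition}

\begin{proof}
By density we may assume that $g$ is a bounded adapted step process of finite rank with range in $D(\Lambda)$. Then $M$ is H\"older continuous in $D(\Lambda)$ of every order below $1/2$. Since $\|L_rx\|\lesssim\min\{r,1\}^\rho\|\Lambda x\|$ and $\rho>\gamma$, we have $M\in\cN_T$.

The supremum is controlled by the Burkholder inequality in spaces of martingale type $2$ \cite{NVW}. For fixed $t$, the function $r\mapsto L_r\Delta_rM_t$ is a stochastic integral in $L^2(r^{-2-2\gamma}\mathrm dr;X)$, which also has martingale type $2$. The $q$-th moment of its norm is therefore at most a constant times
\[
\E\Big(\int_0^\infty\frac1r\int_{t-r}^tr^{-1-2\gamma}\|L_rg_{t'}\|_{\cR(H,X)}^2\dd t'\dd r\Big)^{q/2},
\]
where $g=0$ for negative times. Integrate in $t$ and apply Lemma~\ref{hardy}(ii).
\end{proof}

\section{Quasilinear SPDEs}\label{sec:main}

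Let $Z\hookrightarrow Y\hookrightarrow X$ be separable Banach spaces, let $K\subset Z$ be open, and put
\[
K_n=\{u\in Z:\|u\|_Z<n,\ \operatorname{dist}_Z(u,Z\setminus K)>1/n\}.
\]
We fix $0<\gamma\le1/2$ and exponents
\begin{equation}\label{exp}
0\le\alpha<\beta<\nu\le1,\qquad\eta:=\beta+\nu-1>\alpha .
\end{equation}
In particular $\nu>1/2$. For $u\in K$ we write $B(u)=A(u)^{-1}$, and $|x|_{r,u}$ denotes the norm $|x|_r$ associated with $A(u)$. The following conditions are imposed for $u,v\in K_n$, with constants that may depend on $n$.
\begin{itemize}
\item[(A1)] $A(u)$ is sectorial.
\item[(A2)] $D(A(u)^\beta)=Z$ with equivalent norms, and $D(A(u)^\alpha)\hookrightarrow Y$.
\item[(A3)] $\|A(u)^\nu(B(u)-B(v))\|_{\cL(X)}\le N\|u-v\|_Y$.
\item[(A4)] For some $\rho_0\in(\gamma,1]$, the spaces $X_\mu=(X,D(A(u)))_{\mu,2}$ with $\mu<\rho_0$ do not depend on $u$, up to equivalent norms.
\end{itemize}
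Conditions (A1)--(A3) are those of \cite{KN}, without the restrictions $\nu=1$ and $\beta\ge1/2$. Condition (A4) gives a meaning to $X_\gamma$. It holds automatically if $\nu=1$, and also, by reiteration, if $\gamma<\beta$.

For noise of order below $1/2$ we add a second order condition.
\begin{itemize}
\item[(A5)] For $u,u',v,v'\in K_n$, $0<r\le1$ and $\|x\|\le1$,
\begin{multline*}
|(B(u)-B(u')-B(v)+B(v'))x|_{r,u}\le Nr^\nu\|u-u'-v+v'\|_Y\\
+Nr^{2\nu-1}(\|u-v\|_Y+\|u'-v'\|_Y)(\|u-u'\|_Y+\|v-v'\|_Y).
\end{multline*}
\end{itemize}
The inequality then holds for all $r>0$ with a larger $N$, since $2\nu-1>0$.

\begin{remark}\label{c11}
Let $\nu=1$ and let $D$ be the common domain. Suppose that $A$ extends to a $C^1$ map $Y\to\cL(D,X)$ whose derivative is Lipschitz on bounded sets. Then (A5) follows from the identity $B(u)-B(u')=B(u)(A(u')-A(u))B(u')$.
\end{remark}

Throughout this section we assume (A1)--(A4) and that one of the following holds:
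\begin{itemize}
\item[(a)] $\gamma=1/2$;
\item[(b)] (A5) and \eqref{range} hold, and $\gamma<\min\{\beta,1/2\}$.
\end{itemize}
By \eqref{exp}, the three lower bounds in \eqref{range} are smaller than $\min\{\beta,1/2\}$. The upper bound in (b) is therefore no restriction on the noise, because $\gamma$ can always be lowered.

The drift will take values in a space $X_F$. We put $X_F=X$ in case (b), and also in case (a) if $X$ is a Hilbert space. In the remaining situation, $X_F=X_\mu$ for an arbitrarily small $\mu>0$.

We begin with the deterministic problem
\begin{equation}\label{det}
\mathrm du+A(u)u\dd t=\mathrm dm,\qquad u_0=x\in K,
\end{equation}
where $m\in C([0,T];X)$ and $m_0=0$.

\begin{definition}\label{sol}
Let $T<\infty$. A path $u\in C([0,T];K)$ with $u_0=x$ is a \emph{solution} of \eqref{det} with exponent $\delta_1>1-\nu$ if $y=u-x-m$ satisfies
\begin{align*}
&y\in W^{1,1}(0,T;X),&&u\in C^{\delta_1}([0,T];Y)&&\text{if }\gamma=1/2,\\
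&y\in W^{\gamma+\frac12,2}(0,T;X),&&\mo u_{\frac12-\gamma,\delta_1}<\infty\text{ in }Y&&\text{if }\gamma<1/2,
\end{align*}
and $\int_0^tB(u)\dd y+\int_0^tu\dd r=0$ for all $t\le T$.
\end{definition}

For $\gamma=1/2$ the equation says that $u_t\in D(A(u_t))$ and $y_t'=-A(u_t)u_t$ almost everywhere, so that $u$ is a strong solution. The condition $\delta_1>1-\nu$ is that of Acquistapace and Terreni, and it is also part of the solution class in \cite{KN}. Solutions can be restricted to subintervals and concatenated. From now on $\mo\cdot_{s,\delta}$ is computed in $Y$ unless stated otherwise.

\medskip\noindent\emph{Auxiliary exponents.} We choose $\theta,\theta',\rho,\delta$ such that
\begin{equation}\label{par}
\begin{gathered}
\max\{\tfrac12,\eta\}<\theta'<\eta+\tfrac12,\qquad\theta'\le\theta+\nu-1,\qquad\theta<1,\\
\gamma<\rho<\rho_0,\qquad\rho\notin\{\alpha,\beta\},\qquad\theta+\theta'\ge1+\max\{\alpha,\rho\},\\
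1-\nu<\delta<\min\{\beta-\alpha,1-\theta'\},
\end{gathered}
\end{equation}
and we put $\eps=\delta+\nu-1>0$.

In case (b) take $\theta=\gamma+1/2$, $\theta'=\theta+\nu-1$ and $\rho$ close to $\gamma$. Then \eqref{par} can be met by \eqref{range} and $\gamma<\beta$. In case (a) first choose $\theta'<\nu$ satisfying the first condition, and then choose $\delta$. Finally take $\rho$ close to $1/2$ and $\theta$ so close to $1$ that also $\theta'<\theta+\nu-1$ and $\theta+\eps>1$. In both cases $\delta$ may be arbitrarily close to $1-\nu$.

Next let $1/q$ be smaller than each of the positive numbers
\[
\theta-\max\{\beta,\rho\},\quad1-\theta'-\delta,\quad\eta-\alpha-\eps,\quad\theta'-\eta,\quad\eta+\tfrac12-\theta',
\]
and in case (a) also smaller than $\theta+\nu-1-\theta'$. Define $p_0\in(2,q)$ by
\[
\theta'-\frac1{p_0}=\eta-\frac1{2q}.
\]
The letter $\kappa$ denotes a small positive number depending only on these exponents. We define $\cN_T$ using $A_*=A(u_*)$ for some fixed $u_*\in K$. The driving paths have the form
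\[
m=\int_0^\cdot f\dd r+M,\qquad\ell=\ell_T(f,M):=\|f\|_{L^q(0,T;X_F)}+\|M\|_{\cN_T},
\]
with $f\in L^q(0,T;X_F)$ and $M\in\cN_T$. Finally, let $V=Z$ if $\nu=1$ and $V=X_\eta$ if $\nu<1$.

\begin{theorem}\label{path}
For every $n$ there are $T_n,C_n>0$ with the following property. Let $T\le T_n$ and $\ell_T(f,M)\le1$, and suppose that $\e^{-tA(x)}x\in\overline{K_n}$ for $0\le t\le T$. Then \eqref{det} has exactly one solution $u=\cS(x,f,M)$ on $[0,T]$ with an exponent larger than $\delta$. It satisfies $\|u_t-\e^{-tA(x)}x\|_Z\le1/(2n)$. For two such sets of data,
\begin{equation}\label{lip}
\|u^1-u^2\|_{C([0,T];Y)}+\|u^1-u^2\|_{L^q(0,T;V)}\le C_n\big(\|x^1-x^2\|_Z+T^\kappa\ell_T(f^1-f^2,M^1-M^2)\big).
\end{equation}
\end{theorem}

In particular, the solution is the limit of the solutions driven by smooth approximations of $m$. We prove the theorem through a sequence of lemmas. In them, implicit constants and smallness conditions on $T$ depend only on $n$, the exponents and the constants in the hypotheses.

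\begin{lemma}\label{comp}
Let $u,v\in K_n$, $r>0$, $0\le\mu<\nu$ and $d=r^{\nu-1}\|u-v\|_Y$. Then
\begin{equation}\label{c1}
|x|_{r,u}\lesssim(1+d)|x|_{r,v},\qquad\|A(u)^\mu(\e^{-rA(u)}-\e^{-rA(v)})x\|\lesssim d\,r^{-\mu}|x|_{r,v}.
\end{equation}
Moreover, for $h\le1$ and $\mu\in\{\alpha,\beta\}$,
\begin{equation}\label{c2}
|x|_{r,u}\lesssim\|L_rx\|,\qquad\|A(u)^\mu\e^{-hA(u)}x\|\lesssim h^{-\max\{\mu,\rho\}}\|L_hx\|.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in D(A(v))$ write $z=B(u)A(v)z+(B(v)-B(u))A(v)z$. By \eqref{k1} and (A3), $|z|_{r,u}\lesssim(1+d)r\|A(v)z\|$. This gives the first inequality. The difference of the resolvents of $A(u)$ and $A(v)$ equals
\[
A(u)(\lambda-A(u))^{-1}\,(B(v)-B(u))\,A(v)(\lambda-A(v))^{-1}.
\]
Apply it to $x$ and then apply $A(u)^\mu$. For $|\lambda|\ge1/r$ the result has norm $\lesssim|\lambda|^{\mu-\nu}\|u-v\|_Y|x|_{r,v}$. Integration against $\e^{-r\lambda}$ over a sectorial contour in $\{|\lambda|\ge1/r\}$ gives the second inequality.

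By (A4) and reiteration, $|z|_{r,u}\lesssim r^\rho\|\Lambda z\|$. The splitting $x=L_hx+(1+h^\rho\Lambda)^{-1}x$ therefore shows that $|x|_{r,u}\lesssim(r/h)^\rho\|L_hx\|$ for all $r\ge h>0$. Taking $h=r$ gives the first part of \eqref{c2}. For the second, write $A^\mu\e^{-hA}x=\int_h^\infty A^{1+\mu}\e^{-rA}x\dd r$ and use \eqref{k2} and $\mu\ne\rho$.
\end{proof}

Let $v:[0,T]\to K_n$ be continuous in $Y$, with $\mo v_{1-s,\delta}\le1$ for some $s\in(1/2,1)$. Write $A_t=A(v_t)$, $B_t=B(v_t)$ and $|x|_{r,t}=|x|_{r,v_t}$. Let $(E,\mu)$ stand for either $(Y,\alpha)$ or $(Z,\beta)$.

If $|t-t'|\le r$, then $r^{\nu-1}\|v_t-v_{t'}\|_Y\lesssim\min\{r,T\}^\eps$. By \eqref{c1}, the norms $|\cdot|_{r,t}$ and $|\cdot|_{r,t'}$ are then uniformly equivalent. Replacing $A_t$ by $A_{t-h}$ with the help of \eqref{c1}, and then using \eqref{k2}, we also obtain
\begin{equation}\label{c3}
\|(\e^{-hA_t}-1)x\|_E\lesssim\int_0^hr^{-\mu}|x|_{r,t-h}\frac{\mathrm dr}r .
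\end{equation}
The next lemma is the main estimate.

\begin{lemma}\label{apriori}
Let $v$ and $s$ be as above and let $2\le p<\infty$. Suppose that $y,m,\Gamma\in C([0,T];X)$ vanish at $0$, that $\|y\|_{s,p}<\infty$, and that $u=y+m$ satisfies
\begin{equation}\label{lin}
\int_0^tB\dd y+\int_0^tu\dd r=\Gamma_t\qquad(t\le T).
\end{equation}
Define the profiles
\[
b(t,r)=\|L_r\Delta_rm_t\|+r^{-1}|\Delta_r\Gamma_t|_{r,t},\qquad k(t,r)=|u_t|_{r,t}.
\]
If $T$ is small, then $\|y\|_{s,p}+\|k\|_{s,p}\lesssim\|b\|_{s,p}$.

Further, let $\mu'=\mu$ if $m=0$, and $\mu'=\max\{\mu,\rho\}$ otherwise. If $s-\mu'>1/p$ and $\|b\|_{s,p}<\infty$, then $u\in C([0,T];E)$ and
\[
\mo u_{s-\mu',\,s-\mu'-1/p}\lesssim\|b\|_{s,p}\quad\text{in }E.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a representation formula.} Put
\[
\Xi(t,r)=B_t\Delta_ry_t+\int_{t-r}^t(y_{t'}+m_t)\dd t',\qquad a(t,r)=r^{-1}|\Xi(t,r)|_{r,t}.
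\]
For fixed $t$ consider the following function of $r>0$:
\[
\e^{-rA_t}u_t+A_t\e^{-rA_t}\int_{t-r}^t(y_{t'}+m_t)\dd t'=\e^{-rA_t}(u_{t-r}+\Delta_rm_t)+A_t\e^{-rA_t}\Xi(t,r).
\]
The left side tends to $u_t$ as $r\to0$ and to $0$ as $r\to\infty$. Its derivative is $-A_t^2\e^{-rA_t}\Xi(t,r)$. Hence, with improper integrals at $0$,
\begin{align}
u_t&=\int_0^\infty A_t^2\e^{-rA_t}\Xi(t,r)\dd r,\label{r1}\\
u_t&=\e^{-hA_t}(u_{t-h}+\Delta_hm_t)+R(t,h),\label{r2}
\end{align}
where $R(t,h)=A_t\e^{-hA_t}\Xi(t,h)+\int_0^hA_t^2\e^{-rA_t}\Xi(t,r)\dd r$. By \eqref{k2},
\begin{equation}\label{r3}
k\lesssim\cH_{0,1}a,\qquad\|R\|\lesssim a+\cH_{0,2}a,\qquad\|R(t,h)\|_E\lesssim h^{-\mu}(a+\cH_{\mu,2}a)(t,h).
\end{equation}

\emph{Step 2: estimates in $X$.} Let $I=I(t,r)$. By \eqref{lin},
\[
\Xi(t,r)=\Delta_r\Gamma_t+\int_0^r\Delta_hm_t\dd h+\int_I(B_t-B)\dd y .
\]
In the second term we use $|x|_{r,t}\le(r/h)|x|_{h,t}$ and \eqref{c2}. For the third, (A3) and the equivalence of norms give
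\[
|(B_{t'}-B_{t''})x|_{r,t}\lesssim r^\nu\|v_{t'}-v_{t''}\|_Y\|x\|\qquad(t',t''\in I).
\]
Lemma~\ref{young}, with target space $(X,|\cdot|_{r,t})$, bounds the third term by $Cr^\nu|I|^\delta[y]_{s,I}$. Thus
\begin{equation}\label{r4}
a\lesssim b+\cH_{0,2}b+a_0,\qquad a_0(t,r):=|I|^\eps[y]_{s,I}.
\end{equation}
By \eqref{loc2} and Minkowski's inequality, $\|a_0\|_{s,p}\lesssim T^\eps\|y\|_{s,p}$. On the other hand, \eqref{r2} gives
\begin{equation}\label{r5}
\Delta_hy_t=(\e^{-hA_t}-1)(u_{t-h}+\Delta_hm_t)+R(t,h),
\end{equation}
so that $\|\Delta_hy_t\|\lesssim k(t-h,h)+b(t,h)+\|R(t,h)\|$. Now \eqref{r3}, \eqref{r4} and Lemma~\ref{hardy} yield
\[
\|y\|_{s,p}+\|k\|_{s,p}+\|a\|_{s,p}\lesssim\|b\|_{s,p}+T^\eps\|y\|_{s,p}.
\]
For small $T$ the last term can be absorbed.

\emph{Step 3: estimates in $E$.} Since $G_sa$ is finite almost everywhere and $\mu<s$, formula \eqref{r1} shows that $u_t\in E$ for almost every $t$. By \eqref{r2}, \eqref{c2}, \eqref{c3} and \eqref{r3}, for $h\le1$,
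\[
h^{\mu'}\|\Delta_hu_t\|_E\lesssim\cH_{\mu,1}k(t-h,h)+(b+a+\cH_{\mu,2}a)(t,h).
\]
By Lemma~\ref{hardy}, the right side has $\|\cdot\|_{s,p}$-norm $\lesssim\|b\|_{s,p}$. The estimate in $E$ follows as in \eqref{loc1}. Campanato's theorem provides an $E$-continuous representative, and it equals $u$ because $u$ is continuous in $X$.
\end{proof}

We turn to the linear problem
\begin{equation}\label{lin2}
\int_0^tB\dd y+\int_0^tu\dd r=0,\qquad u=x+m+y,\qquad y_0=0 .
\end{equation}
The family $(A_t)$ satisfies the Acquistapace--Terreni condition $\|A_t^\nu(B_t-B_{t'})\|\lesssim|t-t'|^\delta$, with $\delta+\nu>1$. We use two known facts about the equation $z'+A_tz=f$, $z_0=x$, under this condition.
\begin{itemize}
\item[(L1)] If $x\in D(A_0^\beta)$ and $f\in C^1([0,T];X)$, there is a solution $z\in C([0,T];X)\cap C^1((0,T];X)$, and $\|z_t'\|\lesssim t^{\beta-1}\|A_0^\beta x\|+\|f\|_{C^1}$. See \cite{AT} and \cite[Chapter 3]{Ya}.
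\item[(L2)] If $X$ is a Hilbert space, $x=0$ and $f\in L^q(0,T;X)$, there is a solution $z\in W^{1,q}(0,T;X)$, and $\|z'\|_{L^q}\lesssim\|f\|_{L^q}$. See \cite{PS}.
\end{itemize}
The constant in (L2) is uniform in $v$ and $T$. Otherwise we could extend a sequence of families with unbounded constants to $[0,1]$, keeping each constant after its final time, and their $\ell^2$-direct sum would violate (L2).

\begin{lemma}\label{linear}
Let $\mo v_{1-\theta,\delta}\le1$, let $x\in Z$ and let $T$ be small. Then \eqref{lin2} has a unique solution $u=\Phi(v)$ with $y\in W^{1,1}$ in case (a), and with $y\in W^{\theta,2}$ in case (b). It is linear in $(x,f,M)$, continuous in $Z$, and
\begin{equation}\label{self}
T^{-\kappa}\sup_{t\le T}\|u_t-\e^{-tA_0}x\|_Z+\mo u_{1-\theta',\delta+\kappa}\lesssim\|x\|_Z+\ell .
\end{equation}
Furthermore, for every interval $I$ with right endpoint $t$,
\begin{equation}\label{yb}
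\begin{aligned}
\textstyle\int_I\|y'\|\dd r&\lesssim|I|\,t^{\beta-1}\|x\|_Z+|I|^{\theta-1/q}\ell&&\text{in case (a)},\\
\|y\|_{\theta,p_0}&\lesssim\|x\|_Z+\ell&&\text{in case (b)}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: uniqueness.} In case (b) apply Lemma~\ref{apriori} with $p=2$ to the difference of two solutions. For case (a), let $z\in W^{1,1}$ satisfy $Bz'+z=0$. Differentiating $r\mapsto\e^{-(t-r)A_t}z_r$ gives
\begin{equation}\label{fr}
z_t=\e^{-(t-t')A_t}z_{t'}+\int_{t'}^tA_t\e^{-(t-r)A_t}(B_t-B_r)z_r'\dd r .
\end{equation}
If $z_0=0$, then $\|z_t'\|=\|A_tz_t\|\lesssim\int_0^t(t-r)^{\eps-1}\|z_r'\|\dd r$ almost everywhere, and hence $z=0$.

\emph{Step 2: existence for $m=0$.} By (L1) there is a solution with $\|u_t'\|=\|A_tu_t\|\lesssim t^{\beta-1}$, where we normalise $\|x\|_Z=1$. This gives \eqref{yb} in case (a). In case (b) we have $\|\Delta_ry_t\|\lesssim\min\{r,t\}t^{\beta-1}$, so $G_\theta y(t)\lesssim t^{\beta-\theta}$. This function lies in $L^{p_0}$ because $\theta-\beta=\theta'-\eta<1/p_0$.

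By \eqref{fr} and \eqref{c1},
\[
\|u_t-\e^{-tA_0}x\|_Z\lesssim t^{\eps-\beta}|x|_{t,0}+\int_0^t(t-r)^{\eps-\beta}r^{\beta-1}\dd r\lesssim t^\eps .
\]
By \eqref{fr} and \eqref{c3}, $\|\Delta_hu_t\|_E\lesssim h^{1-\mu}t^{\beta-1}$ for $h\le t/2$. Together these bounds show that $u\in C([0,T];Z)$. For $E=Y$ the last bound extends to $h\le t$ by dyadic summation, since $\alpha<\beta$. As $1-\theta'<\min\{1/2,1-\alpha\}$, integration gives $[u]_{1-\theta',I}\lesssim|I|^{\beta-\alpha}$. This proves \eqref{self}.

\emph{Step 3: existence for $x=0$.} The profile $b(t,r)=\|L_r\Delta_rm_t\|$ satisfies $\|b\|_{\theta,q}\lesssim\ell$. For $M$ this holds because $\theta\le\gamma+1/2$. For $f$ it follows from $\|\int_{I(\cdot,r)}f\|_{L^q}\le\min\{r,1\}\|f\|_{L^q}$ and $\theta<1$.

If $f$ and $M$ are smooth, (L1) gives a solution with Lipschitz continuous $y$. Lemma~\ref{apriori} with $(s,p)=(\theta,q)$ then yields $\|y\|_{\theta,q}\lesssim\ell$. It also yields \eqref{self}, because
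\[
\theta-\max\{\beta,\rho\}>1/q,\qquad\theta-\max\{\alpha,\rho\}\ge1-\theta'>\delta+1/q .
\]
By linearity, density and Lemma~\ref{young}, a solution with these bounds exists for all $(f,M)$. This completes case (b).

\emph{Step 4: the variation bound in case (a), for $x=0$.} If $X$ is a Hilbert space, (L2) and H\"older's inequality deal with $f$, so we may assume $f=0$. Otherwise $X_F=X_\mu$ with $0<\mu<\rho$, and $\|L_rz\|\lesssim\min\{r,1\}^\mu\|z\|_{X_F}$. In either situation $\|b\|_{1,q}\lesssim\ell$.

We use the notation of the proof of Lemma~\ref{apriori}. Since $\theta+\eps>1$, estimate \eqref{loc2} gives $\|a_0\|_{1,q}\lesssim\ell$. By \eqref{r3}, \eqref{r4} and $\|k\|_{\theta,q}\lesssim\ell$, the profile
\[
\hat a(t,h)=(b+\|R\|+\cH_{0,2}a)(t,h)+\min\{h,1\}^\eps k(t,h)
\]
satisfies $\|\hat a\|_{1,q}\lesssim\ell$. Let $t_i=t-ih$ with $t_2\ge0$, and put $S=\e^{-hA_{t_2}}$. Write $\approx$ for equality up to an error of norm $\lesssim\sum_{i=0}^2\hat a(t_i,h)$. By \eqref{r5}, \eqref{c1} and \eqref{c2},
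\[
\Delta_hy_t\approx(S-1)u_{t_1},\qquad\Delta_hy_{t_1}\approx(S-1)u_{t_2}.
\]
Therefore
\[
\Delta_h^2y_t\approx(S-1)(\Delta_hy_{t_1}+\Delta_hm_{t_1})\approx(S-1)^2u_{t_2}\approx0,
\]
where the last step uses \eqref{r1} and \eqref{k2}. Consequently
\[
\iint_{[t-2h,t]\subset I}\|\Delta_h^2y_t\|^2\frac{\mathrm dh\dd t}{h^3}\lesssim\|G_1\hat a\|_{L^2(I)}^2\lesssim|I|^{1-2/q}\ell^2 .
\]
Also $\|y(I)\|\lesssim|I|^{\theta-1/q}\ell$ by Lemma~\ref{young} and \eqref{loc1}. Lemma~\ref{var} now gives \eqref{yb}.
\end{proof}

Taking the difference of two solutions costs $1-\nu$ derivatives, which is the reason for the second exponent $\theta'$. We therefore prove the contraction property in the weaker metric
\[
d(v^1,v^2)=\|v^1-v^2\|_{C([0,T];Y)}+\mo{v^1-v^2}_{1-\theta,\eps}.
\]

\begin{lemma}\label{contr}
Let $v^1,v^2:[0,T]\to K_n$ be continuous in $Y$ with $\mo{v^i}_{1-\theta',\delta}\le1$. Let $\|x\|_Z\le n$ and $\ell\le1$, and let $T$ be small. Then
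\[
d(\Phi(v^1),\Phi(v^2))\lesssim T^\kappa d(v^1,v^2),\qquad\|\Phi(v^1)-\Phi(v^2)\|_{L^q(0,T;V)}\lesssim d(v^1,v^2).
\]
\end{lemma}

\begin{proof}
Write $d=d(v^1,v^2)$ and $Q=B(v^2)-B(v^1)$. The path $w=\Phi(v^1)-\Phi(v^2)=y^1-y^2$ solves \eqref{lin} with $v=v^1$, $m=0$ and $\Gamma=\int_0^\cdot Q\dd y^2$. By \eqref{yb}, $\|w\|_{\theta',p_0}<\infty$. We claim that $b(t,r)=r^{-1}|\Delta_r\Gamma_t|_{r,t}$ satisfies
\begin{equation}\label{src}
\|b\|_{\theta',p_0}\lesssim d,\qquad b(t,r)\lesssim d\,r^{\theta'-1/p_0}.
\end{equation}
On $I=I(t,r)$ we regard $Q$ as a map into the operators from $X$ to $(X,|\cdot|_{r,t})$. By (A3) its norm is $\lesssim r^\nu d$.

In case (a), \eqref{yb} gives
\[
b(t,r)\lesssim d\,r^{\nu-1}\big(|I|\,t^{\beta-1}+|I|^{\theta-1/q}\big).
\]
Since $\theta'<\theta+\nu-1-1/q$, integration gives $G_{\theta'}b(t)\lesssim d\,t^{\eta-\theta'}$. Also $b\lesssim d\,|I|^\eta$. Both parts of \eqref{src} follow.

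In case (b), (A5) gives $[Q]_{1-\theta,I}\lesssim d\,(r^\nu|I|^\eps+r^{2\nu-1}|I|^\delta)\lesssim d\,r^\nu|I|^\eps$. By Lemma~\ref{young},
\[
b(t,r)\lesssim d\,r^{\nu-1}\big(\|\Delta_ry_t^2\|+|I|^\eps[y^2]_{\theta,I}\big).
\]
As $\theta'=\theta+\nu-1$, the claim follows from \eqref{loc1}, \eqref{loc2} and \eqref{yb}.

Now apply Lemma~\ref{apriori} with $(s,p)=(\theta',p_0)$ and $E=Y$. Since $\theta'-\alpha\ge1-\theta$ and $\theta'-\alpha-1/p_0>\eps$, we obtain the first assertion.

For the second, let $k(t,r)=|w_t|_{r,t}$. Its monotonicity in $r$ and $\|k\|_{\theta',p_0}\lesssim d$ give $\|k(\cdot,r)\|_{L^{p_0}}\lesssim d\,r^{\theta'}$. By \eqref{r3}, \eqref{r4}, \eqref{loc1} and \eqref{src}, also $k(t,r)\lesssim d\,r^{\theta'-1/p_0}$. Interpolation gives $\|k(\cdot,r)\|_{L^q}\lesssim d\,r^{\eta+1/(2q)}$. It remains to use $\|w_t\|_V\lesssim\int_0^1r^{-1-\eta}k(t,r)\dd r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{path}]
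Let $\cK$ be the set of $v\in C([0,T];Y)$ such that
\[
v_0=x,\qquad\sup_{t\le T}\|v_t-\e^{-tA(x)}x\|_Z\le\frac1{2n},\qquad\mo v_{1-\theta',\delta}\le1 .
\]
Its elements take values in $K_{3n}$, and we apply the lemmas with $3n$ in place of $n$. Since $Z$ is reflexive, its closed balls are closed in $Y$. Together with Fatou's lemma, this shows that $(\cK,d)$ is complete.

Call a $Y$-continuous path $v$ in $K_{3n}$ \emph{admissible} if $v_0=x$ and $\mo v_{1-\theta,\delta}\le1$. For small $T$, estimate \eqref{self} shows that $\Phi(v)\in\cK$ and $\mo{\Phi(v)}_{1-\theta',\delta}\le1/2$ for every admissible $v$. Taking $v\equiv x$ shows that $\cK$ is not empty. By Lemma~\ref{contr}, $\Phi$ is a contraction on $\cK$. Its fixed point $u$ is a solution with exponent $\delta+\kappa$.

For two sets of data, with associated maps $\Phi^1$ and $\Phi^2$, write
\[
u^1-u^2=\big(\Phi^1(u^1)-\Phi^2(u^1)\big)+\big(\Phi^2(u^1)-\Phi^2(u^2)\big).
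\]
Estimate the first difference by linearity and \eqref{self}, and the second by Lemma~\ref{contr}. Absorbing $T^\kappa d(u^1,u^2)$ gives \eqref{lip}.

Finally let $\tilde u$ be a solution with exponent $\delta_1>\delta$. Then $\mo{\tilde u}_{1-\theta,\delta_1}<\infty$; in case (a) this holds because $1-\theta<\eps\le\delta$. Hence $|I|^{-\delta}[\tilde u]_{1-\theta,I}$ is continuous in the endpoints of $I$ and tends to $0$ with $|I|$. Suppose that $\tilde u=u$ on $[0,t_0]$, where $0\le t_0<T$. Then $\tilde u$ is admissible on a slightly longer interval. There $\tilde u=\Phi(\tilde u)$ by Lemma~\ref{linear}, so $\tilde u$ lies in $\cK$ and equals $u$. Thus $\tilde u=u$ on $[0,T]$.
\end{proof}

We return to \eqref{spde} and assume the following.
\begin{itemize}
\item[(N)] The maps $F:[0,\infty)\times\Omega\times K\to X_F$ and $\sigma:[0,\infty)\times\Omega\times K\to\cR(H,X_\gamma)$ are progressively measurable for each fixed $u$. On each $K_n$ they are bounded and Lipschitz continuous with respect to $\|\cdot\|_V$, uniformly in $(t,\omega)$.
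\end{itemize}
For $\nu=1$ this is Lipschitz continuity in the norm of $Z$, whereas \cite{KN} requires it in the norm of $X$.

A \emph{local solution} of \eqref{spde} is a pair $(u,\tau)$, where $\tau$ is a finite stopping time and $u$ is an adapted process on $[0,\tau]$. We require that, for some deterministic exponent $\delta_1>1-\nu$, almost every path solves \eqref{det} with
\[
x=u_0,\qquad m=\int_0^\cdot F(r,u_r)\dd r+\int_0^\cdot\sigma(r,u_r)\dd W_r .
\]

\begin{theorem}[Main result]\label{main}
Assume (A1)--(A4), (N), and either (a) or (b). Let $u_0:\Omega\to K$ be $\mathcal F_0$-measurable. Then there are a stopping time $\tau_\infty>0$ and a process $u$ on $[0,\tau_\infty)$ with the following properties.
\begin{itemize}
\item[(i)] The times $\tau_n=n\wedge\inf\{t:u_t\notin K_n\}$ increase to $\tau_\infty$, and each $(u,\tau_n)$ is a local solution of \eqref{spde}.
\item[(ii)] Every local solution $(\tilde u,\tilde\tau)$ satisfies $\tilde\tau<\tau_\infty$ and $\tilde u=u$ on $[0,\tilde\tau]$ almost surely.
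\item[(iii)] Almost surely on $\{\tau_\infty<\infty\}$, we have $\sup_{t<\tau_\infty}\big(\|u_t\|_Z+\operatorname{dist}_Z(u_t,Z\setminus K)^{-1}\big)=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: local existence.} Fix $n$. We apply Theorem~\ref{path} with $2n$ in place of $n$ and with a small $T\le T_{2n}$. Put
\[
T(x)=T\wedge\inf\{t:\e^{-tA(x)}x\notin K_{2n}\}\quad\text{for }x\in K_n,\qquad T(x)=0\quad\text{otherwise}.
\]
This function is positive on $K_n$, and it is Borel by \eqref{c1}. Let $\chi(r)=\min\{1,(2-2r)_+\}$.

For progressively measurable $(f,g)\in L^q(\Omega\times(0,T);X_F\times\cR(H,X_\gamma))$, let $M=\int_0^\cdot g\dd W$ and $\ell_t=\ell_t(f,M)$. The process $u=\cS(u_0,f,M)$ is defined as long as $t\le T(u_0)$ and $\ell_t\le1$. By uniqueness and \eqref{lip}, $u_t$ is a Borel function of the data up to time $t$, so $u$ is adapted. Define
\[
\Psi(f,g)_t=\mathbf 1_{\{t<T(u_0)\}}\,\chi(\ell_t)\,\big(F(t,u_t),\sigma(t,u_t)\big),
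\]
with value $0$ when $\ell_t\ge1$. This process is bounded by a constant that depends on $n$ but not on $T$ or $(f,g)$.

Consider two inputs and put $D=\ell_T(f^1-f^2,M^1-M^2)$. Then $|\chi(\ell_t^1)-\chi(\ell_t^2)|\le2D$. Until $\ell^1$ or $\ell^2$ reaches $1$ we can use \eqref{lip} and (N). Afterwards one of the two cut-offs vanishes. Hence
\[
\|\Psi(f^1,g^1)-\Psi(f^2,g^2)\|_{L^q(0,T)}\lesssim(T^\kappa+T^{1/q})D .
\]
By Proposition~\ref{stoch}, $\Psi$ is a contraction for small $T$. Its fixed point gives a local solution up to
\[
\varsigma=T(u_0)\wedge\inf\{t:\ell_t\ge1/2\}.
\]
Applying Proposition~\ref{stoch} on events in $\mathcal F_0$ gives $\E[\ell_T^q\mid\mathcal F_0]\lesssim T$. So, for small $T$,
\begin{equation}\label{half}
\mathbb P(\varsigma=T(u_0)\mid\mathcal F_0)\ge1/2 .
\end{equation}

\emph{Step 2: continuation.} Suppose that $\varsigma=T(u_0)<T$ and $u_0\in K_n$. Then $u_\varsigma$ is within distance $1/(4n)$ of a point outside $K_{2n}$, so $u_\varsigma\notin K_n$. Thus, on the event in \eqref{half}, the step either has length $T$ or ends outside $K_n$.

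Restart at $\varsigma$ with the shifted filtration and the same $T$, and iterate. By the conditional Borel--Cantelli lemma, the event in \eqref{half} occurs in infinitely many steps. After finitely many steps the concatenated solution has therefore passed time $n$ or left $K_n$. This gives a local solution up to $\tau_n$.

\emph{Step 3: uniqueness.} Let $(u^i,\tau^i)$, $i=1,2$, be local solutions. Choose the auxiliary exponents with $\delta$ smaller than the exponents of both. Put $f^i=\mathbf 1_{[0,\tau^i]}F(\cdot,u^i)$ and $M^i=\int_0^{\cdot\wedge\tau^i}\sigma(r,u_r^i)\dd W$. Each path of $u^i$ has compact range in $K$, so $M^i\in\cN_T$ by Proposition~\ref{stoch} and localisation. Let
\[
\varsigma=\tau^1\wedge\tau^2\wedge T(u_0)\wedge\inf\{t:\ell_t^1\vee\ell_t^2\ge1\}.
\]
By Theorem~\ref{path}, $u^i=\cS(u_0,f^i,M^i)$ on $[0,\varsigma]$. By \eqref{lip}, (N) and Proposition~\ref{stoch}, the bounded random variable $D=\ell_\varsigma(f^1-f^2,M^1-M^2)$ satisfies $\E D^q\lesssim T^{\kappa q}\,\E D^q$. For small $T$ this forces $D=0$.

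Since $n$ is arbitrary, the two solutions agree for a positive time on $\{\tau^1\wedge\tau^2>0\}$. Restarting at the stopping time $\tau^1\wedge\tau^2\wedge\inf\{t:u_t^1\ne u_t^2\}$ shows that they agree on $[0,\tau^1\wedge\tau^2]$.

\emph{Step 4: maximality.} By Step 3 the solutions from Step 2 are consistent. They define $u$ up to $\tau_\infty=\lim\tau_n$, and (i) and (iii) follow. A path of a local solution $(\tilde u,\tilde\tau)$ stays in some $K_n$ with $n>\tilde\tau$. By uniqueness $\tilde\tau<\tau_n$, which proves (ii).
\end{proof}

\section{Applications: the SKT model and non-divergence equations}\label{sec:app}

Let $G\subset\mathbb R^2$ be a bounded $C^2$-domain. With Neumann boundary conditions, consider the SKT system
\begin{equation}\label{skt}
\mathrm du_i=\big(\Delta p_i(u)+f_i(u)\big)\dd t+u_i\sum_kg_{ik}\dd W_k,\qquad i=1,2,
\end{equation}
where $p_i$ and $f_i$ are quadratic polynomials. Let $K$ be the set of $u\in H^{2\beta}(G)^2$ for which the symmetric part of the Jacobian $Dp(u(x))$ is positive definite at every $x\in\overline G$.

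\begin{theorem}
Let $1/2<s<1$, $1/2<\beta<\min\{s,3/4\}$ and $\sum_{i,k}\|g_{ik}\|_{H^s}^2<\infty$. Then for every $u_0\in K$, system \eqref{skt} has a unique maximal solution in the sense of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Take $X=L^2$, $Y=H^{2\alpha}$ and $Z=H^{2\beta}$ with $1/2<\alpha<\beta$. Put $A(u)z=z-\operatorname{div}(Dp(u)\nabla z)$ and $F(u)=u+f(u)$. Conditions (A1)--(A3) hold with $\nu=1$ and the Neumann domain $H_N^2$; see \cite[Chapter 15]{Ya} and \cite[Section 4]{KN}. The map $A:Y\to\cL(H_N^2,L^2)$ is affine and continuous, so (A5) holds by Remark~\ref{c11}. The exponent $\gamma=s/2$ falls under case (b), and $X_\gamma=H^s$. Multiplication by elements of $Z$ is bounded on $L^2$ and on $H^s$, which gives (N).
\end{proof}

The hypothesis of \cite{KN} for this model is that $\sigma$ is Lipschitz from $L^2$ into $\cR(H,D(A(u)^{2\beta}))$. It excludes the pointwise noise in \eqref{skt}.

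Our second example has no divergence structure, and its coefficient has no spatial regularity. On the torus $\mathbb T^d$ consider
\begin{equation}\label{nd}
\mathrm du=a(x,u,\nabla u)\Delta u\dd t+c(u)\sum_kg_k\dd W_k .
\end{equation}
Assume that $c\in C^2(\mathbb R)$ and that $a>0$ is measurable in $x$ and $C^2$ in the other variables. Assume also that $a$, $1/a$ and the first two derivatives of $a$ in $(u,\nabla u)$ are bounded, uniformly in $x$, for bounded $(u,\nabla u)$. Put $j=0$ if $a$ does not depend on $\nabla u$, and $j=1$ otherwise.

\begin{theorem}
Let $(g_k)\in C^s(\mathbb T^d;\ell^2)$, where $j/2<\alpha<s<1$, and let $\alpha<\beta<(1+\alpha)/2$. If $p$ is large enough, then for every $u_0\in H^{2\beta,p}(\mathbb T^d)$ equation \eqref{nd} has a unique maximal solution in the sense of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Choose $\alpha<s'<\min\{s,2\alpha\}$ and $p\ge2$ with $2\alpha-d/p>\max\{j,s'\}$. Take $X=L^p$, $Y=H^{2\alpha,p}$ and $K=Z=H^{2\beta,p}$. Put $A(u)=a(\cdot,u,\nabla u)(1-\Delta)$ and $F(u)=a(\cdot,u,\nabla u)u$.

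The operator $-(A(u)-\operatorname{ess\,inf}a)$ generates a symmetric sub-Markovian semigroup for the measure $a^{-1}\mathrm dx$. By Stein's theorems \cite{St}, $A(u)$ is sectorial on $L^p$ and has bounded imaginary powers, with constants controlled by $p$ and the bounds on $a$. Its domain is $W^{2,p}$, so $D(A(u)^\mu)=H^{2\mu,p}$.

Since $B(u)=(1-\Delta)^{-1}a^{-1}$ and $Y\hookrightarrow C^j$, conditions (A3) and (A5) hold with $\nu=1$. We are in case (b) with $\gamma=\alpha/2$ and $X_\gamma=B_{p,2}^\alpha$. Finally, (N) follows from $Z\hookrightarrow C^{s'}$ and $C^{s'}(\mathbb T^d;\ell^2)\hookrightarrow\cR(\ell^2,B_{p,2}^\alpha)$.
\end{proof}

Thus noise of any positive H\"older regularity is allowed when $a=a(x,u)$. By comparison, the exponent $\gamma=1/2$ over $L^p$ corresponds to one full derivative.

\section{Examples}\label{sec:ex}

We now show that the conditions on $\gamma$ are sharp, in the sense described in the introduction.

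\begin{theorem}\label{sharp}
Let $\alpha,\beta,\nu$ satisfy \eqref{exp} and let $0<\gamma<1/2$. In each of the following cases there is an equation \eqref{spde} in a Hilbert space, with $K=Z$, $u_0=0$ and additive noise, which satisfies (A1)--(A4) and (N) and has the stated property.
\begin{itemize}
\item[(i)] If $\gamma\le\beta-1/2$ or $\gamma<\alpha/2$: condition (A5) holds, and every local solution has $\tau=0$ almost surely.
\item[(ii)] If $\gamma>\alpha-1/2$: local solutions are not unique.
\item[(iii)] If $\gamma>\beta-1/2$ and $\alpha/2\le\gamma<(1+\alpha-\nu)/2$: condition (A5) holds, and local solutions are not unique.
\end{itemize}
\end{theorem}

Parts (i) and (ii) cover all $\gamma<1/2$. Parts (i) and (iii) cover all $\gamma$ that violate one of the first two inequalities in \eqref{range}.

All examples have the same form. Let $X$ have an orthonormal basis $e_0$, $(e_k)_{k\ge1}$, $(e_k')_{k\ge1}$, and write $u=xe_0+\sum_k(\xi_ke_k+\zeta_ke_k')$. Let
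\[
A_*e_0=e_0,\qquad A_*e_k=\lambda_ke_k,\qquad A_*e_k'=\lambda_ke_k',
\]
with $\lambda_k=2^k$ unless stated otherwise. Put $Y=D(A_*^\alpha)$ and $Z=D(A_*^\beta)$. Given maps $b:Z\to\ell^2$ and $\phi:Z\to\ell^\infty$ which are bounded on bounded sets, define
\[
P(u)e_k=b_k(u)e_0+\phi_k(u)e_k',\qquad P(u)e_0=P(u)e_k'=0,\qquad A(u)=(1-P(u))A_* .
\]
Then $B(u)=A_*^{-1}(1+P(u))$. With $R_\lambda=(\lambda-A_*)^{-1}$, the resolvent of $A(u)$ is $R_\lambda-R_\lambda P(u)A_*R_\lambda$, which gives (A1). The Cauchy integral gives $A(u)^{-\mu}=A_*^{-\mu}(1+P_\mu)$, where $P_\mu$ has the form of $P$ with coefficients $b_k\lambda_k(1-\lambda_k^{-\mu})/(\lambda_k-1)$ and $\mu\phi_k$. Since $P_\mu^2=0$, condition (A2) follows. Condition (A4) holds because $D(A(u))=D(A_*)$.

Take $F(u)=xe_0$ and the noise $\sum_k\sigma_k(t)e_k\dd W_k$. In coordinates, the equation of Definition~\ref{sol} reads
\begin{equation}\label{sys}
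\mathrm d\xi_k=-\lambda_k\xi_k\dd t+\sigma_k\dd W_k,\qquad\zeta_k'=\lambda_k(\phi_k(u)\xi_k-\zeta_k),\qquad x_t=\sum_k\int_0^t\lambda_kb_k(u)\xi_k\dd r .
\end{equation}
The series represents the Young integral because the coordinate projections of $y$ converge to $y$ in $W^{\gamma+1/2,2}$. We record two elementary facts about this system.

\smallskip\noindent\emph{Averages.} Let $\mathrm dO=-O\dd t+\mathrm dW_1$ and $\tilde O'=O-\tilde O$, both started at $0$. Let the $O_k$ be copies of $O$, or of $\tilde O$, and let $g(z)=z^2$ or $g(z)=z\tanh z$. There is $c>0$ such that, for any intervals $I_k\subset[0,1]$ with $|I_k|\ge k^{-2}$ for large $k$, almost surely
\begin{equation}\label{lln}
\int_{I_k}g(O_k(2^kt))\dd t\ge c|I_k|\quad\text{for all large }k .
\end{equation}
Indeed, the mean is at least $2c|I_k|$ for large $k$. The variance is $O(2^{-k}|I_k|)$, since correlations decay exponentially. Chebyshev's inequality and the Borel--Cantelli lemma give \eqref{lln}.

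\smallskip\noindent\emph{Regularity.} Suppose that $|\sigma_k|\lesssim\lambda_k^{-\tilde\gamma}$ with $\max\{\gamma,\beta-1/2,\alpha-\gamma\}<\tilde\gamma<1/2$, and replace every $\phi_k$ by $0$ or by $1$. Then $(\xi,\zeta)$ is Gaussian, and
\begin{align*}
\E|\Delta_h\xi_k(t)|^2+\E|\Delta_h\zeta_k(t)|^2&\lesssim\lambda_k^{-2\tilde\gamma}\min\{h,\lambda_k^{-1}\},\\
\E\Big|\lambda_k\int_{t-h}^t\xi_k\dd r\Big|^2+\E|\Delta_h\zeta_k(t)|^2&\lesssim\lambda_k^{-2\tilde\gamma}\min\{h,\lambda_kh^2\}.
\end{align*}
Sum over $k$ and apply Kolmogorov's criterion. The process $(\xi,\zeta)$ is continuous in $Z$, and it belongs to $C^{\delta_1}$ in $Y$ for some $\delta_1>\max\{1/2-\gamma,1-\nu\}$. The corresponding components of $y$ belong to $C^s$ in $X$ for some $s>\gamma+1/2$. So if also $x\in C^s$, the path $u$ has the regularity required in Definition~\ref{sol}.

\subsection{Equations without solutions}

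We prove (i). First let $\gamma\le\beta-1/2$. The obstruction here is the known unboundedness of certain Ornstein--Uhlenbeck processes \cite{IM}. Take $P=0$, $\lambda_k=\exp(k^3)$ and $\sigma_k=k^{-1}\lambda_k^{1/2-\beta}$, so that the noise lies in $\cR(\ell^2,X_\gamma)$. For fixed $t>0$, the variables
\[
\lambda_k^\beta\big(\xi_k(i/\lambda_k)-\e^{-1}\xi_k((i-1)/\lambda_k)\big),\qquad1\le i\le\lambda_kt,
\]
are independent centred Gaussians of variance $(1-\e^{-2})/(2k^2)$. Their maximum is of order $k^{1/2}$ and tends to infinity in probability. Hence $\sup_{r\le t}\sup_k\lambda_k^\beta|\xi_k(r)|=\infty$ almost surely, which excludes a $Z$-continuous solution.

Next let $\gamma<\alpha/2$. Take $\phi=0$, $b_k(u)=\lambda_k^\alpha\xi_k$ and $\sigma_k=\lambda_k^{-\alpha/2}$. The map $B:Y\to\cL(X,D(A_*))$ is affine and continuous, so (A3) and (A5) hold for every $\nu$. By \eqref{sys} and Brownian scaling,
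\[
x_t=\sum_k\lambda_k^{1+\alpha}\int_0^t\xi_k^2\dd r=\sum_k\int_0^tO_k(\lambda_kr)^2\dd r .
\]
By \eqref{lln}, almost surely this is infinite for all $t>0$. \qed

\subsection{Non-uniqueness for a Lipschitz operator}

We prove (ii). Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty]$. Take $\phi=0$ and
\[
\eps_k=k^4\lambda_k^{-1},\qquad\sigma_k=\eps_k\lambda_k^{1/2},\qquad b_k(u)=k^{-1}\eps_k\,\psi(x/\eps_k)\tanh(\xi_k/\eps_k).
\]
The map $b:X\to\ell^2$ is Lipschitz, so (A3) holds. The noise lies in $\cR(\ell^2,X_{\tilde\gamma})$ for every $\tilde\gamma<1/2$. We have $\zeta=0$ and $\xi_k(t)=\eps_kO_k(\lambda_kt)$, and \eqref{sys} reduces to
\begin{equation}\label{peano}
x_t=\sum_k\int_0^t\psi(x_r/\eps_k)\,c_k(r)\dd r,\qquad c_k(r)=k^3\eps_k\,O_k(\lambda_kr)\tanh O_k(\lambda_kr)\ge0 .
\end{equation}
The function $\sum_kc_k$ is almost surely bounded on $[0,1]$. So every adapted solution of \eqref{peano} is Lipschitz continuous and defines a local solution of \eqref{spde} with $\tau=1$. One such solution is $x=0$.

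For another, iterate the right side of \eqref{peano}, starting from $x\equiv+\infty$. The iterates are adapted and nondecreasing in time, and they decrease to a solution. By \eqref{lln}, for all $k\ge k_0(\omega)$,
\[
\int_{1/(k+1)}^{1/k}c_{k+1}\dd r\ge c\,k\,\eps_{k+1}\ge\eps_k .
\]
By induction, every iterate satisfies $x_{1/k}\ge\eps_k$ for all $k\ge k_0$. The limit is therefore positive for every $t>0$. \qed

\subsection{Non-uniqueness under the second order condition}

We prove (iii). Choose $\gamma<\tilde\gamma<(1+\alpha-\nu)/2$, and with $\psi$ as above take
\[
b_k(u)=\lambda_k^\alpha\zeta_k,\qquad\phi_k(u)=\psi(\lambda_k^{1-\nu}x),\qquad\sigma_k(t)=\lambda_k^{-\tilde\gamma}\mathbf 1_{\{t>1/k\}}.
\]
The map $b:Y\to\ell^2$ is linear and bounded. The first two derivatives of $\lambda_k^{-1}\phi_k$ are $O(\lambda_k^{-\nu})$ and $O(\lambda_k^{1-2\nu})$. Together with \eqref{k1} for $\mu=\nu$ and $\mu=2\nu-1$, this gives (A3) and (A5).

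One solution has $x=0$ and $\zeta=0$. For a second, solve \eqref{sys} with every $\phi_k$ replaced by $1$. Then $x$ is a Young integral of a $C^{\delta_1}$ path against a $C^s$ path, so $x\in C^s$. Since $\lambda_k\xi_k=\zeta_k'+\lambda_k\zeta_k$,
\[
x_t=\sum_k\lambda_k^\alpha\Big(\frac12\zeta_k(t)^2+\lambda_k\int_0^t\zeta_k^2\dd r\Big).
\]
Keep only the term with index $k+1$ and apply \eqref{lln} to $\tilde O$. Because $2\tilde\gamma-\alpha<1-\nu$, we find that for $k\ge k_0(\omega)$ and $t\ge1/k$,
\[
x_t\ge\frac c{k(k+1)}\,\lambda_{k+1}^{\alpha-2\tilde\gamma}\ge\lambda_k^{\nu-1}.
\]
Moreover $\xi_k(t)=0$ for $t\le1/k$. Hence $\phi_k(u_t)\xi_k(t)=\xi_k(t)$ for all $k$ and all $t\le1/k_0$. The process therefore solves the original system \eqref{sys} up to the positive stopping time
\[
\tau=1\wedge\inf\{t:\phi_k(u_t)\xi_k(t)\ne\xi_k(t)\text{ for some }k\}.
\]
It has $x_t>0$ for $t>0$, so it differs from the first solution. \qed

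\appendix
\section{The pathwise mild formula}\label{app}

Consider the setting of \cite{KN}. The space $X$ is a Hilbert space, $\nu=1$, and $\sigma$ is bounded on each $K_n$ with values in $\cR(H,D)$, where $D$ is the common domain. We are then in case (a). Let $u$ be an adapted process whose paths are continuous in $K$ and H\"older continuous in $Y$. Put $A_t=A(u_t)$, $f=F(\cdot,u)$ and $M=\int_0^\cdot\sigma(r,u_r)\dd W$, and let $U$ be the evolution family generated by $(-A_t)$.

The process $M$ is continuous in $D$. So $u$ is a solution if and only if $z=u-M$ belongs to $W^{1,1}$ and satisfies $z'+A_tz=f-A_tM_t$ with $z_0=u_0$. By (L1), (L2) and the uniqueness argument following \eqref{fr}, this is equivalent to
\[
z_t=U(t,0)u_0+\int_0^tU(t,r)(f_r-A_rM_r)\dd r .
\]
Since $\partial_rU(t,r)x=U(t,r)A_rx$ for $x\in D$, we have $M_t=U(t,0)M_t+\int_0^tU(t,r)A_rM_t\dd r$. Adding the two identities gives
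\[
u_t=U(t,0)u_0+U(t,0)M_t+\int_0^tU(t,r)f_r\dd r+\int_0^tU(t,r)A_r(M_t-M_r)\dd r .
\]
This is the pathwise mild formula of \cite{KN,PV}, where $A$ carries the opposite sign.

\end{document}
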